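# The stopping law of an eddy current brake

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the three-dimensional eddy current equations coupled to a rigid rotor. The rotor and stator may have any Lipschitz shape, and their materials may be discontinuous, anisotropic and magnetically saturating. We prove global well-posedness and determine exactly when the brake stops every motion. In that case the mean torque at speed $\omega$ is comparable to $\min(\omega,\omega^{-1/2})$, and the stopping time from a large speed $\omega_0$ is comparable to $\omega_0^{3/2}$. Under mild regularity assumptions, which allow edges, corners and saturation, the torque is asymptotic to $\kappa\omega^{-1/2}$ and the stopping time to $\frac{2I}{3\kappa}\omega_0^{3/2}$. Here $I$ is the moment of inertia and $\kappa$ is an identified surface integral. Every constant driving torque causes runaway above a critical speed.

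## 1. Introduction

Fischer, Krhač, Reis and Wierzba [1] proved global existence and uniqueness for an eddy current brake with an axisymmetric disk and linear materials. They left non-axisymmetric rotors open [1, §6.2]. Their result does not say whether the disk stops, how long this takes, or which loads the brake can hold. We answer these questions for rotors of arbitrary shape.

**Previous results.** To my knowledge, [1] is the best existing result for the coupled brake. The following work is related.

- For moving conductors, Bossavit [2] developed the formulation in body coordinates and the computation of forces. Solvability under prescribed motion is proved in [3] for nonmagnetic conductors, and in [4] for two-dimensional linear machines.
- Bedrossian, Schang and Weber [5] prove existence of weak solutions for a conducting ball rotating in a conducting fluid.
- The decay $\omega^{-1/2}$ of the torque is classical in explicitly solvable cases, such as Hertz's rotating ball, and is predicted by skin-effect theory [6, Ch. VII]. Asymptotic models of rigid conductors in applied fields were developed by Kobrin and Martynenko [7].
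- Rigorous skin-effect expansions [8, 9, 10] concern linear, time-harmonic problems for smooth conductors at rest. Planar corners are studied in [11]. One-dimensional saturated skin layers are a classical engineering model [12].

**What is new.** Theorem 1 settles the non-axisymmetric problem and includes saturation. Theorem 2 gives a necessary and sufficient condition for all motions to stop. Theorem 3 gives the torque–speed law, with a sharp skin-effect limit for nonsmooth and nonlinear conductors. The main result, Theorem 4, gives the stopping time, the speed profile and the runaway threshold of the full coupled system.

**Scope.** Insulators are assumed nonmagnetic. We work in all of $\mathbb R^3$, or in a domain with perfectly conducting boundary, which is the case $\zeta=0$ of [1]. The artificial absorbing boundary $\zeta>0$ is not treated. All limits are taken within the magneto-quasistatic model.

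## 2. Model and results

### 2.1 The model

Let $R_\theta$ be the rotation by $\theta$ about a unit vector $e$, and put $v(x)=e\times x$. The conductor is a bounded open set $D=D_r\cup D_s$ with Lipschitz boundary $\Gamma$ and **inner** unit normal $n$. The rotor $D_r$ is nonempty, and the stator $D_s$ may be empty. Their topology is arbitrary.

The coil current $J\in L^2(\mathbb R^3)^3$ is divergence free and compactly supported. The sets $\bigcup_\theta R_\theta\overline{D_r}$ and $\overline{D_s}\cup\operatorname{supp}J$ are disjoint and lie in an open set $\Omega\subseteq\mathbb R^3$. At angle $\theta$ the conductor occupies $D(\theta)=R_\theta D_r\cup D_s$.

The material laws move with the bodies. The conductivity $\sigma(x)$ is a measurable, symmetric, bounded, uniformly positive matrix on $D$. In $D$ the magnetic law is $H=h(x,B)$, where $h=\nabla_b w$ is measurable in $x$, $w(x,0)=0$, $h(\cdot,0)\in L^2$, and
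$$
(h(x,b)-h(x,b'))\cdot(b-b')\ge c|b-b'|^2,\qquad |h(x,b)-h(x,b')|\le C|b-b'|. \tag{2.1}
$$
Outside the conductor, $H=\nu_0B$ with a constant $\nu_0>0$. With $\omega=\dot\theta$, the equations are
$$
\partial_tB=-\operatorname{curl}E,\qquad \operatorname{div}B=0,\qquad \operatorname{curl}H=J+j,\qquad I\dot\omega=\text{magnetic torque}+M .
$$
Here $I>0$, and $j$ equals $\sigma(E+\omega v\times B)$ in the rotor, $\sigma E$ in the stator, and $0$ elsewhere.

For the weak formulation, give $L^2(D)^3$ the inner product $(a,b)=\int_D\sigma a\cdot b$ and norm $|a|_\sigma$. Let $\mathcal H$ be the orthogonal complement of $\nabla H^1(D)$, with projection $\Pi$. Put
$$
V=\mathcal H\cap H(\operatorname{curl},D),\qquad \|a\|^2=|a|_\sigma^2+\|\operatorname{curl}a\|_{L^2}^2 .
$$
Then $V\subset\mathcal H\subset V'$ densely. We write $\|\cdot\|_*$ for the norm of $V'$. Elements $k\in V'$ act on $H(\operatorname{curl},D)$ by $\langle k,\varphi\rangle=\langle k,\Pi\varphi\rangle$.

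Let $X$ be the closure of $\operatorname{curl}C_c^\infty(\Omega)^3$ in $L^2(\mathbb R^3)^3$. For $B\in X$ let $A_B=\operatorname{curl}(-\Delta)^{-1}B$ be its Coulomb potential. The flux linked with the conductors is $\Lambda_\theta B=\Pi A_B^\theta\in V$, where $A^\theta=R_\theta^{T}A\circ R_\theta$ on $D_r$ and $A^\theta=A$ on $D_s$. Define
$$
W(\theta,a)=\int_Dw(x,\operatorname{curl}a)+\min_{B\in X,\ \Lambda_\theta B=a}\Big\{\frac{\nu_0}2\int_{\mathbb R^3\setminus D(\theta)}|B|^2-\int J\cdot A_B\Big\},\qquad G=\partial_aW. \tag{2.2}
$$
The minimizer is the flux density. The weak form of the brake equations is
$$
\dot a+G(\theta,a)=p,\qquad I\ddot\theta=-\partial_\theta W(\theta,a)+M. \tag{2.3}
$$
Section 3 recovers the field equations and the torque from (2.3). The term $p=\Pi(\sigma^{-1}\chi i(t))$ represents an additional winding current $\chi i(t)$ in the stator, as in [1]. A constant winding current can be absorbed by replacing $J$ with $J+\sigma p$.

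### 2.2 Results

**Theorem 1 (well-posedness).** Let $(\theta_0,\omega_0,a_0)\in\mathbb R^2\times V$, $p\in L^2_{\rm loc}([0,\infty);\mathcal H)$ and $M\in L^1_{\rm loc}[0,\infty)$. Then (2.3) has a unique global solution with these initial values such that $\theta\in W^{2,1}_{\rm loc}$ and $a\in C([0,\infty);V)\cap H^1_{\rm loc}([0,\infty);\mathcal H)$. The energy $\mathcal E=\frac12I\omega^2+W(\theta,a)$ is locally absolutely continuous, and
$$
\dot{\mathcal E}=-|\dot a|_\sigma^2+(p,\dot a)+M\omega. \tag{2.4}
$$

From now on $p=0$, except in the proof of Theorem 1. Let $a_*(\theta)$ be the minimizer of $W(\theta,\cdot)$, that is, the magnetostatic state at angle $\theta$. Put $W_*(\theta)=W(\theta,a_*(\theta))$.

Call the brake **active** if $a_*$ is not constant. This means that turning the rotor changes the static flux linked with the conductors. In the configuration of [1], a brake is active unless its static field in the air is exactly axisymmetric (Proposition 6).

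**Theorem 2 (stopping).** Let $M=0$. If the brake is active, every solution satisfies
$$
\omega(t)\to0,\qquad \theta(t)\to\theta_\infty\in\mathbb R,\qquad a(t)\to a_*(\theta_\infty)\ \text{in }V,\qquad W_*'(\theta_\infty)=0 .
$$
If, in addition, the rotor and its material laws are axisymmetric, the convergence is exponential. If the brake is not active, some solutions rotate forever without loss.

Write $\mathbb T=\mathbb R/2\pi\mathbb Z$, and let $\int_{\mathbb T}$ denote the **mean** over $\theta$. For every constant speed $\lambda>0$ we will find a unique periodic state $a_\lambda\in H^1(\mathbb T;V)$ with
$$
\lambda a_\lambda'+G(\theta,a_\lambda)=0. \tag{2.5}
$$
Its mean braking torque is $\mathcal T(\lambda)=\int_{\mathbb T}\partial_\theta W(\theta,a_\lambda)$.

Let $a^\circ$ minimize $\int_{\mathbb T}W(\theta,\cdot)$, and put $g(\theta)=-G(\theta,a^\circ)$. By Lemma 8, $g(\theta)$ is a tangential field in $L^2(\Gamma)^3$. It is the oscillating surface current of perfect conductors that carry the flux $a^\circ$.

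Sharp constants require the following hypothesis.

**(Reg)** The conductivity is continuous on $\overline D$, and one of the following holds:

1. $h(x,b)=\nu(x)b+h(x,0)$ with $\nu$ continuous on $\overline D$.
2. $\Gamma$ is $C^2$ outside a closed set of zero area, and $|h(x,b)-h(x',b)|\le C|x-x'|(1+|b|)$.

**Theorem 3 (torque–speed law).** Let the brake be active.

(a) There are $c,C>0$ such that, for all $\lambda>0$,
$$
c\min(\lambda,\lambda^{-1/2})\le\mathcal T(\lambda)\le C\min(\lambda,\lambda^{-1/2}).
$$

(b) Under (Reg), $\lambda^{1/2}\mathcal T(\lambda)\to\kappa\in(0,\infty)$ as $\lambda\to\infty$, with $\kappa$ given by (7.8)–(7.9). In case 1, with scalar $\sigma,\nu$ and $g=\sum g_ke^{ik\theta}$,
$$
\kappa=\sum_{k\ne0}|k|^{1/2}\int_\Gamma\frac{|g_k|^2}{\sqrt{2\sigma\nu}}\,dS. \tag{2.6}
$$

**Theorem 4 (stopping law and runaway).** Let the brake be active. The following statements hold uniformly for $\theta_0\in\mathbb R$ and $a_0$ in any bounded subset of $V$.

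(a) Let $M=0$, fix $\varepsilon>0$, and put $T_\varepsilon=\inf\{t:\omega(t)\le\varepsilon\}$. For all sufficiently large $\omega_0$,
$$
c\,\omega_0^{3/2}\le T_\varepsilon\le C\omega_0^{3/2}.
$$

(b) Assume also (Reg), and put $T^*=\frac{2I}{3\kappa}\omega_0^{3/2}$. As $\omega_0\to\infty$,
$$
T_\varepsilon\sim T^*,\qquad \sup_{t\ge0}\Big|\frac{\omega(t)}{\omega_0}-\Big(1-\frac t{T^*}\Big)_+^{2/3}\Big|\to0,\qquad \theta(T_\varepsilon)-\theta_0\sim\frac{2I}{5\kappa}\omega_0^{5/2}.
$$

(c) For every constant $M>0$ and all sufficiently large $\omega_0$, the rotor runs away: $\omega(t)/t\to M/I$.

(d) Assume (Reg), fix $\eta\in(0,1)$, and let the constant $M>0$ be sufficiently small. If $\omega_0\ge(1+\eta)(\kappa/M)^2$, the rotor runs away. If $\omega_0\le(1-\eta)(\kappa/M)^2$, then $\omega(t)<(\kappa/M)^2$ for all $t$.

As a check, take a nonmagnetic ball of radius $r$ in a uniform transverse field $H_0$. Then $|g|=\frac32H_0\sin\vartheta$, where $\vartheta$ is the angle from the field direction, and only $k=\pm1$ occur. Formula (2.6) gives $\kappa=3\pi r^2H_0^2\sqrt{2/(\sigma\nu_0)}$, the classical value.

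## 3. The magnetic energy

We use two standard facts about Lipschitz sets (see [13] for background). Smooth fields are dense in $H(\operatorname{curl},D)$. Reflection in boundary charts gives a bounded extension operator into $H(\operatorname{curl},\mathbb R^3)$, with supports in any prescribed neighbourhood of $\overline D$.

Since $\|A_B\|_{L^6}+\|\nabla A_B\|_{L^2}\le C\|B\|_{L^2}$, the map $\Lambda_0:X\to V$ is bounded, and it is compact into $\mathcal H$. Taking the curl of an extension gives a bounded right inverse of $\Lambda_0$. Hence $V\subset\mathcal H$ is compact.

**Lemma 5.** We have
$$
W(\theta,a)=\int_Dw(x,\operatorname{curl}a)+\tfrac12\langle S(\theta)a,a\rangle-\langle f(\theta),a\rangle+q(\theta).
$$
The coefficients $S(\theta)\in\mathcal L(V,V')$, $f(\theta)\in V'$ and $q(\theta)\in\mathbb R$ are real analytic and $2\pi$-periodic, and $S$ is symmetric and nonnegative. Uniformly in $\theta$,
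$$
\langle G(\theta,a)-G(\theta,b),a-b\rangle\ge c\|a-b\|^2,\qquad \|G(\theta,a)-G(\theta,b)\|_*\le C\|a-b\|, \tag{3.1}
$$
and, for $k=0,1,2$,
$$
W\ge c\|a\|^2-C,\qquad \|\partial_\theta^kG\|_*\le C(1+\|a\|),\qquad |\partial_\theta^kW|\le C(1+\|a\|^2). \tag{3.2}
$$

*Proof.* We twist the air gap, as in [4]. Choose a rotation-invariant $\rho\in C_c^\infty(\Omega)$ that equals $1$ near the set swept by the rotor and $0$ near $\overline{D_s}\cup\operatorname{supp}J$. Put $\Psi_\theta(x)=R_{\theta\rho(x)}x$ and $N=v\otimes\nabla\rho$. Since $v\cdot\nabla\rho=0$,
$$
N^2=0,\qquad \nabla\Psi_\theta=R_{\theta\rho}(1+\theta N),\qquad \det\nabla\Psi_\theta=1 .
$$
The pullback $\hat B=(\nabla\Psi_\theta)^{-1}B\circ\Psi_\theta$ is an automorphism of $X$. The potential $A_{\hat B}$ differs from $(\nabla\Psi_\theta)^TA_B\circ\Psi_\theta$ by a gradient. So the minimum in (2.2) equals
$$
\min_{\Lambda_0\hat B=a}\Big\{\frac{\nu_0}2\int_{\mathbb R^3\setminus D}|(1+\theta N)\hat B|^2-\int J\cdot A_{\hat B}\Big\}. \tag{3.3}
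$$
Elements of $\ker\Lambda_0$ vanish in $D$, so this quadratic form is coercive on $\ker\Lambda_0$. It is polynomial in $\theta$. By Lax–Milgram, the minimizer $\hat B(\theta,a)$ is affine in $a$, with coefficients analytic in $\theta$. This gives the stated form of $W$. Periodicity is clear from (2.2).

The term $\frac12\langle Sa,a\rangle$ is the minimum for $J=0$. For the corresponding minimizer and $\theta\in[0,2\pi]$,
$$
\|\operatorname{curl}a\|_{L^2}^2+\langle Sa,a\rangle\ge c\|\hat B\|_{L^2}^2\ge c\|a\|^2 .
$$
Together with (2.1), this proves (3.1) and (3.2). ∎

**The field equations.** Differentiating (3.3) at its minimizer gives, for $\varphi\in C_c^\infty(\Omega)^3$,
$$
\langle G(\theta,a),\varphi\rangle=\int_Dh(x,\operatorname{curl}a)\cdot\operatorname{curl}\varphi+\nu_0\int_{\mathbb R^3\setminus D}(1+\theta N)\hat B\cdot(1+\theta N)\operatorname{curl}\varphi-\int J\cdot\varphi. \tag{3.4}
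$$
Thus $\dot a+G=0$ is Ampère's law, with $j=-\sigma\dot a$ in body coordinates. This expression for $j$ combines Faraday's and Ohm's laws. Indeed, the comoving electric field is $-\partial_tA_B^\theta$ up to a gradient, and $\operatorname{div}j=0$ places it in $\mathcal H$.

Differentiating (3.3) in $\theta$ gives the Maxwell stress torque
$$
-\partial_\theta W=-\nu_0\int(B\cdot v)(B\cdot\nabla\rho).
$$
For a linear axisymmetric rotor, or a nonmagnetic rotor of any shape, this is the Lorentz torque used in [1]. To see this, let $\mathcal L_vB=\operatorname{curl}(B\times v)$ be the derivative of $B$ under rotations. Testing Ampère's law with $\rho B\times v$ gives
$$
\int\rho\,v\cdot(j\times B)=\int\rho\,\nu B\cdot\mathcal L_vB-\nu_0\int(B\cdot v)(B\cdot\nabla\rho).
$$
The first term on the right vanishes by rotation invariance of $\rho\nu$. The test is justified by first averaging $B$ over small rotations.

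**Proposition 6.** Suppose, as in [1], that $D_s\ne\emptyset$, $\operatorname{supp}J\subset\overline{D_s}$, and $\Omega\setminus\overline D$ is connected. If the brake is not active, its static field $B_0$ at angle $0$ satisfies $\mathcal L_vB_0=0$ in $\Omega\setminus\overline D$.

*Proof.* Let $B_\theta$ be the static field at angle $\theta$. Since $a_*$ is constant, $\beta_1=B_\theta-B_0$ vanishes in $D_s$, and $\beta_2=B_\theta-R_\theta B_0\circ R_{-\theta}$ vanishes in $R_\theta D_r$. The corresponding differences of $H$ vanish there too. Hence $\beta_1$ is curl free and divergence free in $\Omega\setminus(\overline{D_r}\cup R_\theta\overline{D_r})$. The same holds for $\beta_2$ in $(\Omega\setminus\overline{D_s})\cap R_\theta(\Omega\setminus\overline{D_s})$. Both fields are therefore analytic in these sets.

A closed ball in $\Omega\setminus\overline D$ can be joined to $D_s$ by a path in $\Omega\setminus\overline{D_r}$, and to $D_r$ by a path in $\Omega\setminus\overline{D_s}$. For small $\theta$, continuation along these paths gives $\beta_1=\beta_2=0$ on the ball. So $B_0=R_\theta B_0\circ R_{-\theta}$ there. ∎

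## 4. Proof of Theorem 1

*Existence.* Choose a basis orthogonal in both $V$ and $\mathcal H$, with projections $P_m$. The Galerkin solutions $(\theta_m,a_m)$ with $a_m(0)=P_ma_0$ satisfy (2.4). By (3.2), on each interval $[0,T]$ the speeds $\omega_m$ are bounded and $a_m$ is bounded in $L^\infty(V)\cap H^1(\mathcal H)$. Also $|\dot\omega_m|\le C(1+|M|)$.

Along a subsequence, $\theta_m\to\theta$ in $C^1$, and $a_m\to a$ in $C([0,T];\mathcal H)$ and weakly in $L^2(V)\cap H^1(\mathcal H)$. By (3.1),
$$
c\int_0^T\|a_m-P_ma\|^2\le\int_0^T(p-\dot a_m,a_m-P_ma)-\int_0^T\langle G(\theta_m,P_ma),a_m-P_ma\rangle\to0 .
$$
So $a_m\to a$ in $L^2(V)$, and both equations pass to the limit. The limit $a$ is bounded and weakly continuous in $V$.

*Energy identity.* Put $F(t)=W(\theta(t),a(t))$ and $k=p-\dot a\in L^2(\mathcal H)$. For almost every $t$ and every $s$, convexity gives
$$
F(s)-F(t)\ge(k(t),a(s)-a(t))+W(\theta(s),a(s))-W(\theta(t),a(s)). \tag{4.1}
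$$
Take $s=t\pm\eta$, divide by $\eta$, and let $\eta\downarrow0$. This gives $\dot F=(k,\dot a)+\omega\,\partial_\theta W$ in distributions. So $F$ agrees almost everywhere with an absolutely continuous function $F_1$.

Averaging (4.1) over $t\in(s,s+\eta)$ gives $F(s)\ge F_1(s)$ for every $s$. Here the mean of the inner product is bounded by $\|k\|_{L^2(s,s+\eta;\mathcal H)}\|\dot a\|_{L^2(s,s+\eta;\mathcal H)}\to0$. Weak lower semicontinuity gives $F(s)\le F_1(s)$. This proves (2.4). Continuity of $F$, weak continuity of $a$ and strong convexity of $W$ then give $a\in C([0,T];V)$.

*Uniqueness.* By (3.1) and (3.2), the difference of two solutions satisfies on $[0,T]$
$$
\frac d{dt}|\Delta a|_\sigma^2+c\|\Delta a\|^2\le C|\Delta\theta|^2,\qquad |\Delta\dot\omega|\le C(\|\Delta a\|+|\Delta\theta|).
$$
Apply Young's inequality and Gronwall's lemma to $|\Delta a|_\sigma^2+|\Delta\theta|^2+|\Delta\omega|^2$. ∎

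## 5. Proof of Theorem 2

By (3.1) and (3.2), $a_*$ is Lipschitz into $V$, and $W_*\in C^1$ with $W_*'=\partial_\theta W(\theta,a_*)$. If $a_*$ is constant, then $a\equiv a_*$ and $I\ddot\theta=-W_*'(\theta)$ define lossless solutions. These rotate forever when $\omega_0$ is large.

Now let the brake be active. Then **$a_*$ is not constant on any interval.** Indeed, if $G(\theta,a_1)=0$ on an interval for a fixed $a_1$, analyticity in $\theta$ makes this hold for all $\theta$.

*Step 1: the speed tends to zero.* By (2.4), $\|a\|$, $\omega$ and $\dot\omega$ are bounded, and $\int_0^\infty|\dot a|_\sigma^2<\infty$. Put $u=a-a_*(\theta)$. Testing the field equation with $u$ gives
$$
\|a-a_*(\theta)\|\le C|\dot a|_\sigma. \tag{5.1}
$$
Suppose $|\omega(t_k)|\ge c>0$ with $t_k\to\infty$. Modulo $2\pi$, a subsequence of $\theta(t_k+\cdot)$ converges in $C^1[0,1]$ to a nonconstant function $\vartheta$. By (5.1), $a_*(\theta(t_k+\cdot))-a(t_k)\to0$ in $L^2(0,1;\mathcal H)$. So $a_*\circ\vartheta$ is constant, a contradiction. Hence $\omega\to0$.

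The excess energy $\mathcal E_1=\mathcal E-W_*(\theta)$ is comparable to $\omega^2+\|u\|^2$. Its integral over $[t,t+1]$ tends to zero. So does its oscillation there, because $\dot{\mathcal E}_1=-|\dot a|_\sigma^2-W_*'\omega$. Thus $\mathcal E_1\to0$. Integrating
$$
I\dot\omega=-W_*'(\theta)+O(\|u\|) \tag{5.2}
$$
over $[t,t+1]$ now gives $W_*'(\theta(t))\to0$.

*Step 2: trapping.* The function $b(\theta)=(\partial_\theta G)(\theta,a_*(\theta))$ is continuous into $V'$. We have
$$
\eta^{-1}\big[G(\theta+\eta,a_*(\theta+\eta))-G(\theta+\eta,a_*(\theta))\big]=-b(\theta)+O(\eta).
$$
Put $Q=\eta^{-1}(a_*(\theta+\eta)-a_*(\theta))$. By (3.1), $\|Q\|$ is comparable to the dual norm of the right side, and its pairing with the right side is at least $c\|Q\|^2$. There are two consequences.

- The function $b$ does not vanish identically on any interval.
- If $b(\theta_1)\ne0$ and $\phi\in\mathcal H$ is close to $-b(\theta_1)$ in $V'$, then $(Q,\phi)\ge c>0$ whenever $\theta$ and $\theta+\eta$ are near $\theta_1$.

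Suppose that $\theta_1$ is a limit point of $\theta(t)$ modulo $2\pi$, that $b(\theta_1)\ne0$, and that $W_*$ is constant near $\theta_1$. While $\theta(t)$ stays near $\theta_1$, (5.1) and (5.2) give
$$
\frac d{dt}\big[\omega\,(u,\phi)\big]\le\dot\omega\,(u,\phi)+\omega\,(\dot a,\phi)-c\omega^2\le C|\dot a|_\sigma^2-\frac c2\omega^2 .
$$
For small $\mu>0$, the function $L=\mathcal E_1+\mu\omega(u,\phi)$ is therefore comparable to $\mathcal E_1$ and satisfies $\dot L\le-cL$. Starting from a time $t_1$, the angle travelled before leaving the neighbourhood is at most $C\mathcal E_1(t_1)^{1/2}$. Choose $t_1$ large, with $\theta(t_1)$ close to $\theta_1$. Then the solution never leaves, and it converges exponentially.

*Step 3: convergence.* If $\theta(t)$ had no finite limit, its limit set modulo $2\pi$ would contain an arc. By Step 1, $W_*'=0$ on this arc. Step 2 applies at some interior point and gives convergence, a contradiction.

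For an axisymmetric rotor, rotation of the rotor component is a group of isometries $\mathsf R_\alpha$ of $V$, and $W(\theta+\alpha,a)=W(\theta,\mathsf R_\alpha a)$. Hence $W_*$ and $\|b\|_*$ are constant. So $b(\theta_\infty)\neq0$, and Step 2 gives exponential convergence. ∎

## 6. Surface currents on a Lipschitz boundary

Choose $\xi\in C_c^\infty(\mathbb R^3)^3$ with $\gamma:=\xi\cdot n\ge c>0$ almost everywhere on $\Gamma$ [14, Lemma 1.5.1.9]. Let $\psi_s$ be its flow. In each boundary chart, the height above the graph increases along the flow at a rate bounded below near $\Gamma$. So for small $\delta_0$, the map $(y,s)\mapsto\psi_s(y)$ is bi-Lipschitz from $\Gamma\times[0,\delta_0]$ onto a neighbourhood of $\Gamma$ in $\overline D$.

Define $d(\psi_s(y))=s$. Since $\nabla\psi_s=1+O(s)$, we have almost everywhere, with uniform errors,
$$
dx=(\gamma(y)+O(s))\,dS\,ds,\qquad \nabla d=n(y)/\gamma(y)+O(s). \tag{6.1}
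$$

Let $\mathcal K$ be the space of tangential fields $k\in L^2(\Gamma)^3$ such that $\int_\Gamma k\cdot\nabla\chi=0$ for all smooth $\chi$. It carries the $L^2(\Gamma)$ norm.

**Lemma 7.** For $k\in\mathcal K$, the functional $\langle k,\varphi\rangle=\int_\Gamma k\cdot\varphi$ extends to $H(\operatorname{curl},D)$, and this embeds $\mathcal K$ in $V'$. For $0<\delta\le\delta_0$,
$$
\langle k,\varphi\rangle=\int_\Gamma\int_0^1(\nabla\psi_{\delta\zeta}\,k)\cdot\big[\varphi-\delta(1-\zeta)\operatorname{curl}\varphi\times\xi\big](\psi_{\delta\zeta}(y))\,d\zeta\,dS, \tag{6.2}
$$
$$
|\langle k,\varphi\rangle|\le C\|k\|_{\mathcal K}\big(\delta^{-1/2}\|\varphi\|_{L^2}+\delta^{1/2}\|\operatorname{curl}\varphi\|_{L^2}\big). \tag{6.3}
$$

*Proof.* For smooth $\varphi$ put $\ell(s)=\int_\Gamma(\nabla\psi_s\,k)\cdot\varphi\circ\psi_s$. By Cartan's formula, $\ell'(s)$ is the same integral with $\varphi$ replaced by $\operatorname{curl}\varphi\times\xi+\nabla(\varphi\cdot\xi)$. The gradient contributes $\int_\Gamma k\cdot\nabla[(\varphi\cdot\xi)\circ\psi_s]=0$. The identity
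$$
\ell(0)=\int_0^1[\ell(\delta\zeta)-\delta(1-\zeta)\ell'(\delta\zeta)]\,d\zeta
$$
is then (6.2). Cauchy–Schwarz and (6.1) give (6.3). Both extend by density, and the extended functional vanishes on gradients. ∎

The next lemma shows that rotation acts on the conductors only through square-integrable surface currents, however rough the materials are.

**Lemma 8.** The function $g$ belongs to $C^\infty(\mathbb T;\mathcal K)$ and has mean zero. If the brake is active, $g\not\equiv0$. Moreover, $\|S'(\theta)a\|_{\mathcal K}\le C\|a\|$.

*Proof.* We use Costabel's theorem [15]: on a bounded, simply connected Lipschitz domain with connected boundary, an $L^2$ field with $L^2$ curl, $L^2$ divergence and $L^2$ normal trace has an $L^2$ tangential trace.

Let $\mathcal U\subset\Omega$ be a neighbourhood of $\overline D$ on which $N=0$. Put $\beta=\hat B(\theta,a)-\hat B(0,a)$. This field is divergence free and vanishes in $D$, so its exterior normal trace on $\Gamma$ is zero. By (3.4), it is curl free in $\mathcal U\setminus\overline D$.

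Apply Costabel's theorem to cutoffs of $\beta$ on the exterior side of finitely many boundary charts. With the closed graph theorem, this gives $\|\beta\times n\|_{L^2(\Gamma)}\le C\|\beta\|_{L^2}$. Integrating (3.4) by parts,
$$
\langle G(\theta,a)-G(0,a),\varphi\rangle=\nu_0\int_\Gamma(\beta\times n)\cdot\varphi,\qquad\varphi\in C_c^\infty(\mathcal U)^3 .
$$
The left side vanishes on gradients, so $\beta\times n\in\mathcal K$. Since $\beta$ is smooth in $\theta$, the function $G(\theta,a)-G(0,a)$ is smooth into $\mathcal K$. Taking $J=0$ and differentiating gives the bound on $S'$.

Finally, $\int_{\mathbb T}G(\theta,a^\circ)=0$ by minimality. So $g$ is $G(0,a^\circ)-G(\theta,a^\circ)$ minus its mean. If $g\equiv0$, then $a_*\equiv a^\circ$. ∎

Put $B^\circ=\operatorname{curl}a^\circ$, and define the incremental law
$$
\mathfrak h(x,b)=h(x,B^\circ(x)+b)-h(x,B^\circ(x)).
$$
It satisfies (2.1) and $\mathfrak h(x,0)=0$.

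**Lemma 9.** Under (Reg), for a suitable representative of $B^\circ$, the limit $h_\Gamma(y,b)=\lim_{s\downarrow0}\mathfrak h(\psi_s(y),b)$ exists for almost every $y\in\Gamma$ and all $b$. It satisfies (2.1).

*Proof.* In case 1, $h_\Gamma=\nu(y)b$. In case 2 it suffices to prove that $B^\circ$ is $H^1$ up to each $C^2$ point of $\Gamma$. It is then absolutely continuous near $s=0$ on almost every flow line.

Extend $B^\circ$ outside $D$ as the mean of $\hat B(\theta,a^\circ)$ over $[0,2\pi]$. By (3.4), the associated field $H^\circ$ satisfies $\operatorname{curl}H^\circ=J$ in $\mathcal U$. Flatten $\Gamma$ by a $C^2$ chart, pulling back $H^\circ$ as a one-form and $B^\circ,J$ as two-forms. In a ball we obtain
$$
\operatorname{div}B=0,\qquad \operatorname{curl}H=J\in L^2,\qquad H=\hat h(x,B).
$$
The law $\hat h$ satisfies (2.1), and it satisfies the Lipschitz condition of (Reg) on each side of $\{x_3=0\}$. Let $\Delta_t$ be a difference quotient that does not cross this plane. Then
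$$
\Delta_tH\cdot\Delta_tB\ge c|\Delta_tB|^2-C(1+|B|)|\Delta_tB|,\qquad |\Delta_tH|\le C(|\Delta_tB|+1+|B|). \tag{6.4}
$$

In a smaller ball write $B=\operatorname{curl}A$ with $A\in H^1$ and $\operatorname{div}A=0$. For a tangential quotient and a cutoff $0\le\chi\le1$, test the equation with $\Delta_{-t}(\chi^2\Delta_tA)$. The div–curl identity gives
$$
\|\nabla(\chi^2\Delta_tA)\|_{L^2}\le\|\chi\Delta_tB\|_{L^2}+C.
$$
So (6.4) yields $c\|\chi\Delta_tB\|_{L^2}^2\le C(1+\|\chi\Delta_tB\|_{L^2})$. Hence the tangential derivatives of $B$ and $H$ are locally in $L^2$.

The equations now give $\partial_3B_3,\partial_3H_1,\partial_3H_2\in L^2_{\rm loc}$. For normal quotients on one side, (6.4) implies
$$
|\Delta_tB|\le C\big(|\Delta_tH_1|+|\Delta_tH_2|+|\Delta_tB_3|+1+|B|\big).
$$
Thus $B$ is $H^1$ up to the plane. ∎

## 7. Proof of Theorem 3

### 7.1 Periodic states and bounded speeds

The periodic derivative $\lambda\partial_\theta$ is maximal monotone from $L^2(\mathbb T;V)$ to its dual. The sum of a maximal monotone operator and a Lipschitz, strongly monotone operator is bijective [16, Ch. 32]. So (2.5) has a unique solution.

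Testing with $a_\lambda$ bounds it in $L^2(\mathbb T;V)$. Next subtract the equation from its translate by $\eta$ and test with the difference. By (3.1) and (3.2), $\int_{\mathbb T}\|a_\lambda(\cdot+\eta)-a_\lambda\|^2\le C\eta^2$. This proves the first of the following statements. The second follows by averaging $\frac d{d\theta}W(\theta,a_\lambda(\theta))$:
$$
\|a_\lambda\|_{H^1(\mathbb T;V)}\le C,\qquad \mathcal T(\lambda)=\lambda\int_{\mathbb T}|a_\lambda'|_\sigma^2. \tag{7.1}
$$

As in (5.1), $\|a_\lambda-a_*\|\le C\lambda|a_\lambda'|_\sigma$. Activity and Poincaré's inequality give
$$
0<\min_{b\in\mathcal H}\int_{\mathbb T}|a_*-b|_\sigma^2\le C(1+\lambda^2)\int_{\mathbb T}|a_\lambda'|_\sigma^2 .
$$
So $c\lambda/(1+\lambda^2)\le\mathcal T(\lambda)\le C\lambda$. It remains to treat $\lambda\to\infty$.

### 7.2 The upper bound

In this section a bar denotes the mean over $\theta$, and a tilde the deviation from that mean. Put $\delta=\lambda^{-1/2}$ and $u=a_\lambda-a^\circ$. For $\varphi\in H(\operatorname{curl},D)$,
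$$
\lambda(u',\varphi)+\int_D\mathfrak h(x,\operatorname{curl}u)\cdot\operatorname{curl}\varphi+\langle Su,\varphi\rangle=\langle g,\varphi\rangle. \tag{7.2}
$$
The function $\partial_\theta W$ is quadratic in $a$, and derivatives of periodic functions have mean zero. Expanding at $a^\circ$ therefore gives
$$
\mathcal T(\lambda)=-\int_{\mathbb T}\langle g',\tilde u\rangle+\frac12\int_{\mathbb T}\langle S'(u+\bar u),\tilde u\rangle. \tag{7.3}
$$
Let $Y^2=\int_{\mathbb T}(\|u\|^2+\lambda|u'|_\sigma^2)$. By (6.3) and Poincaré's inequality,
$$
\Big|\int_{\mathbb T}\langle k,\tilde u\rangle\Big|\le C\delta^{1/2}Y\,\|k\|_{L^2(\mathbb T;\mathcal K)} .
$$
Testing (7.2) with $u$ gives $\int_{\mathbb T}\|u\|^2\le C\delta^{1/2}Y$. Lemma 8 and (7.3) give $\mathcal T\le C\delta^{1/2}(Y+Y^2)$. Add these inequalities and use (7.1). For small $\delta$ we obtain
$$
\mathcal T(\lambda)\le Y^2\le C\delta,\qquad \mathcal T(\lambda)=-\int_{\mathbb T}\langle g',\tilde u\rangle+O(\delta^{3/2}). \tag{7.4}
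$$

### 7.3 The skin layer and the lower bound

We rescale the layer, in the spirit of two-scale convergence. Let $Z=\mathbb T\times\Gamma\times(0,\infty)$, with points $(\theta,y,z)$ and measure $\frac{d\theta}{2\pi}\,dS\,dz$. Put $\zeta=z/\gamma(y)$ and $x_\delta=\psi_{\delta\zeta}(y)$. Where $\delta\zeta<\delta_0$, define
$$
A_\delta=\delta^{-1}\tilde u(\theta,x_\delta),\qquad B_\delta=(\operatorname{curl}u)(\theta,x_\delta),\qquad H_\delta=\mathfrak h(x_\delta,B_\delta),
$$
and set these fields to zero elsewhere. By (6.1), $dx=\delta(1+O(\delta z))\,dS\,dz$, and $dx$ is comparable to $\delta\,dS\,dz$ throughout the collar. By (7.4), the fields $A_\delta,\partial_\theta A_\delta,B_\delta,H_\delta$ are bounded in $L^2(Z)$. Moreover,
$$
\|\partial_\theta A_\delta\|_{L^2(Z)}^2\le C\delta^{-1}\mathcal T(\lambda). \tag{7.5}
$$
Any sequence $\delta\to0$ has a subsequence along which these four fields converge weakly, say to $A,A_\theta,B,H$.

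For $\varphi\in C_c^\infty(\mathbb T\times\mathbb R^3\times[0,\infty))^3$, put
$$
\varphi^\delta(\theta,x)=\varphi(\theta,x,d(x)/\delta),\qquad \Phi(\theta,y,z)=\varphi(\theta,y,\zeta).
$$
Such $\Phi$ are dense in $\mathcal Y=L^2(\mathbb T\times\Gamma;H^1(0,\infty))^3$. At $x_\delta$, (6.1) gives
$$
\varphi^\delta=\Phi+O(\delta),\qquad \delta\operatorname{curl}\varphi^\delta=n\times\Phi_z+O(\delta). \tag{7.6}
$$

By (3.4), $Su$ vanishes on $H_0^1(D)^3$. So in the term $\int_{\mathbb T}\langle Su,\varphi^\delta\rangle$ we may replace $\varphi^\delta$ by the fixed field $\varphi(\theta,x,0)$. That term is thus $O(\delta^{1/2})$. Testing (7.2) with $\varphi^\delta$ yields
$$
\int_Z\big[\sigma(x_\delta)\partial_\theta A_\delta\cdot\Phi+H_\delta\cdot(n\times\Phi_z)\big]=\int_{\mathbb T}\int_\Gamma g\cdot\Phi|_{z=0}+o(1). \tag{7.7}
$$

Suppose that $\delta^{-1}\mathcal T(\lambda)\to0$ along a sequence. By (7.5) and (7.7),
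$$
\int_ZH\cdot(n\times\Phi_z)=\int_{\mathbb T}\int_\Gamma g\cdot\Phi|_{z=0}\qquad\text{for all }\Phi\in\mathcal Y.
$$
For $\Phi=ge^{-z/L}$ the left side is $O(L^{-1/2})$. Letting $L\to\infty$ gives $g=0$, contrary to Lemma 8. This proves (a).

### 7.4 The sharp constant

Assume (Reg). On $\Gamma$ put
$$
\sigma_\Gamma=\sigma-\frac{\sigma n\otimes\sigma n}{n\cdot\sigma n}.
$$
The **layer problem** asks for a tangential field $U$ on $Z$, with $U_\theta,U_z\in L^2(Z)$, such that
$$
\int_Z\big[\sigma_\Gamma U_\theta\cdot\Phi+h_\Gamma(y,n\times U_z)\cdot(n\times\Phi_z)\big]=\int_{\mathbb T}\int_\Gamma g\cdot\Phi|_{z=0}\qquad(\Phi\in\mathcal Y). \tag{7.8}
$$
For each $y$ this is a periodic diffusion problem on a half-line. Poincaré's inequality gives $\tilde U\in\mathcal Y$. Define
$$
\kappa=-\int_{\mathbb T}\int_\Gamma g'\cdot\tilde U|_{z=0}. \tag{7.9}
$$

The field $\tilde U$ is unique. Indeed, tests independent of $\theta$ show that the mean of $h_\Gamma(y,n\times U_z)$ is normal to $\Gamma$. For two solutions, testing with $\tilde U^1-\tilde U^2$ therefore gives
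$$
\int_Z\big[h_\Gamma(y,n\times U_z^1)-h_\Gamma(y,n\times U_z^2)\big]\cdot\big[n\times(U_z^1-U_z^2)\big]=0.
$$
By (2.1), $U_z^1=U_z^2$, and so $\tilde U^1=\tilde U^2$. We now construct a solution from the weak limits.

*Step 1: the limit fields.* By (7.7),
$$
\int_Z\big[\sigma A_\theta\cdot\Phi+H\cdot(n\times\Phi_z)\big]=\int_{\mathbb T}\int_\Gamma g\cdot\Phi|_{z=0}\qquad(\Phi\in\mathcal Y). \tag{7.10}
$$
Normal tests give $n\cdot\sigma A_\theta=0$, so $\sigma A_\theta=\sigma_\Gamma A_\theta$. Tests independent of $\theta$ give $n\times\bar H=0$.

Now take a vector test $\varphi$ and a scalar test $\chi$, both vanishing near $\zeta=0$. We have
$$
\int_D\operatorname{curl}\tilde u\cdot\varphi^\delta=\int_D\tilde u\cdot\operatorname{curl}\varphi^\delta,\qquad \int_D\operatorname{curl}u\cdot\nabla\chi^\delta=0 .
$$
Rescaling with (6.1) and (7.6) and passing to the limit gives $\tilde B=\partial_z(n\times A)$ and $\partial_z(n\cdot B)=0$. Since $B\in L^2(Z)$, it follows that $n\cdot B=0$. Define
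$$
U=A-(A\cdot n)n+\int_0^z\bar B\times n\,dz'.
$$
Then $U$ is tangential, $B=n\times U_z$, and $\sigma A_\theta=\sigma_\Gamma U_\theta$.

*Step 2: the boundary terms.* Let $k\in L^2(\mathbb T;\mathcal K)$. Since $k$ is tangential, $k\cdot(\tilde B\times\xi)=\gamma\,k\cdot\tilde U_z=k\cdot\partial_\zeta\tilde U$. Formula (6.2), applied to $\tilde u$, therefore gives
$$
\delta^{-1}\int_{\mathbb T}\langle k,\tilde u\rangle\to\int_{\mathbb T}\int_\Gamma\int_0^1k\cdot\big[\tilde U-(1-\zeta)\partial_\zeta\tilde U\big]\,d\zeta=\int_{\mathbb T}\int_\Gamma k\cdot\tilde U|_{z=0}. \tag{7.11}
$$

*Step 3: the material law.* We use Minty's monotonicity argument. Test (7.2) with $u$, and use $S\ge0$, $\mathfrak h(x,b)\cdot b\ge0$ and (7.11). For every $L$ this gives
$$
\limsup_{\delta\to0}\int_{\{z<L\}}H_\delta\cdot B_\delta\le\int_{\mathbb T}\int_\Gamma g\cdot\tilde U|_{z=0}=\int_ZH\cdot B .
$$
The equality is (7.10) with $\Phi=\tilde U$, together with $\bar H\cdot\bar B=0$.

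Let $b\in L^2(Z)^3$. By Lemma 9 and dominated convergence, $\mathfrak h(x_\delta,b)\to h_\Gamma(y,b)$ in $L^2(\{z<L\})$. In the inequality
$$
\int_{\{z<L\}}(H_\delta-\mathfrak h(x_\delta,b))\cdot(B_\delta-b)\ge0,
$$
let $\delta\to0$ and then $L\to\infty$. We obtain $\int_Z(H-h_\Gamma(y,b))\cdot(B-b)\ge0$. Taking $b=B\pm tb_1$ and $t\downarrow0$ gives $H=h_\Gamma(y,B)$.

So $U$ solves (7.8). By (7.4) and (7.11) with $k=g'$, we have $\delta^{-1}\mathcal T\to\kappa$ along the subsequence. Since $\tilde U$ is unique, the full limit exists. It is positive by (a).

In the scalar linear case, (7.8) reads $\sigma U_\theta=\nu U_{zz}$ with $-\nu U_z|_{z=0}=g$. For $k\neq0$ the Fourier coefficients of $U$ are
$$
U_k=\frac{g_k}{\sqrt{ik\sigma\nu}}\,e^{-z\sqrt{ik\sigma/\nu}},
$$
where the roots have positive real part. Substitution in (7.9) gives (2.6). ∎

## 8. Proof of Theorem 4

We first show that the coupled system follows the steady torque curve, with an error smaller than the torque itself.

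**Proposition 10.** Let $M$ be constant, with $|M|+\|a_0\|\le K_0$. There are $c,C,\lambda_0>0$, depending on $K_0$ but not on $\theta_0$ or $\omega_0$, such that
$$
|\omega(t)-\omega(s)|\le C(1+|t-s|),\qquad \int_t^{t+1}\|a\|^2\le C \tag{8.1}
$$
for all $s,t\ge0$. Whenever $\omega(t)\ge\lambda_0$,
$$
\big|I(\omega(t+1)-\omega(t))-M+\mathcal T(\omega(t))\big|\le C\big(\omega(t)^{-3/4}+e^{-ct}\big). \tag{8.2}
$$

*Proof.* Testing the field equation with $a$ gives $\frac d{dt}|a|_\sigma^2+c\|a\|^2\le C$, whatever the motion of the rotor. So $|a|_\sigma\le C$ and $\int_t^{t+1}\|a\|^2\le C$. The torque bound in (3.2) gives the rest of (8.1).

Fix $t$. Put $\lambda=\omega(t)$ and $t_-=\max(0,t-\lambda^{1/2})$. If $\lambda_0$ is large, (8.1) gives $\lambda/2\le\omega\le2\lambda$ on $[t_-,t+1]$. On this interval put $u(s)=a(s)-a_\lambda(\theta(s))$. By (2.5),
$$
\dot u+G(\theta,a)-G(\theta,a_\lambda(\theta))=(\lambda-\omega)\,a_\lambda'(\theta).
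$$
Hence
$$
\frac d{ds}|u|_\sigma^2+c\|u\|^2\le C(1+|t-s|)^2\,|a_\lambda'(\theta(s))|_\sigma^2. \tag{8.3}
$$
On any subinterval of length at most one, changing variables to $\theta$ and using (7.1) and (7.4) gives
$$
\int|a_\lambda'(\theta(s))|_\sigma^2\,ds\le C\int_{\mathbb T}|a_\lambda'|_\sigma^2=C\,\mathcal T(\lambda)/\lambda\le C\lambda^{-3/2}.
$$
Also $|u(t_-)|_\sigma\le C$ by (7.1). Gronwall's lemma now gives
$$
|u(t)|_\sigma^2\le Ce^{-c(t-t_-)}+C\lambda^{-3/2}\sum_{m\ge0}(2+m)^2e^{-cm}\le C(\lambda^{-3/2}+e^{-ct}).
$$
Integrating (8.3) gives the same bound for $\int_t^{t+1}\|u\|^2$.

Put $\tau(\theta)=(\partial_\theta W)(\theta,a_\lambda(\theta))$. By (3.2), (8.1) and Cauchy–Schwarz,
$$
\int_t^{t+1}|\partial_\theta W(\theta,a)-\tau(\theta)|\,ds\le C(\lambda^{-3/4}+e^{-ct/2}).
$$
By (7.1), $\tau$ is bounded uniformly in $\lambda$. So $\tau=\mathcal T(\lambda)+P'$, where $P$ is periodic and $P,P'$ are uniformly bounded. Finally,
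$$
\int_t^{t+1}P'(\theta)\,ds=\frac1\lambda\big[P(\theta)\big]_t^{t+1}+\frac1\lambda\int_t^{t+1}(\lambda-\omega)P'(\theta)\,ds=O(\lambda^{-1}).
$$
Integrating the mechanical equation over $[t,t+1]$ proves (8.2). ∎

**Proof of (a) and (b).** Let $\alpha_-$ and $\alpha_+$ be the lower and upper limits of $\frac3{2I}\lambda^{1/2}\mathcal T(\lambda)$ as $\lambda\to\infty$. By Theorem 3, $0<\alpha_-\le\alpha_+<\infty$. Under (Reg), both equal $3\kappa/(2I)$.

*The fast phase.* Write $\omega_k=\omega(k)$. When $\omega_k$ is large, Proposition 10 and Taylor's formula give
$$
\omega_{k+1}^{3/2}-\omega_k^{3/2}=-\frac3{2I}\omega_k^{1/2}\mathcal T(\omega_k)+O(\omega_k^{-1/4})+O(\omega_k^{1/2}e^{-ck}).
$$
Since $\omega_k\le\omega_0+Ck$, the last errors sum to $O(\omega_0^{1/2})$.

Fix $\eta\in(0,\alpha_-)$, and choose a large $K$, independent of $\omega_0$. Let $k_*$ be the first index with $\omega_{k_*}<K$. For $k\le k_*$, summation gives
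$$
(\alpha_--\eta)k-C\omega_0^{1/2}\le\omega_0^{3/2}-\omega_k^{3/2}\le(\alpha_++\eta)k+C\omega_0^{1/2}. \tag{8.4}
$$
In particular, $k_*$ is finite. By (8.1), we can take $K$ so large that $\omega>\varepsilon$ on $[0,k_*+1]$.

*The remaining time is bounded.* By (8.1), there is $t_*\in[k_*,k_*+1]$ with $\|a(t_*)\|\le C$. Then $\mathcal E(t_*)\le C_K$. By (2.4),
$$
|\omega(t)|\le C_K\quad(t\ge t_*),\qquad \int_{t_*}^\infty|\dot a|_\sigma^2\le C_K. \tag{8.5}
$$
On any interval $\mathcal I=[t,t+2\pi/\varepsilon]\subset[t_*,T_\varepsilon)$, the rotor makes a full turn. By (8.5) and (5.1),
$$
C_K^{-1}\min_{b\in\mathcal H}\int_{\mathbb T}|a_*-b|_\sigma^2\le\int_{\mathcal I}|a_*(\theta(s))-a(t)|_\sigma^2\,ds\le C_\varepsilon\int_{\mathcal I}|\dot a|_\sigma^2 .
$$
The left side is a positive constant, because the brake is active. So (8.5) bounds the number of disjoint intervals of this kind, and
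$$
k_*\le T_\varepsilon\le k_*+C_{K,\varepsilon}.
$$

Take $k=k_*$ in (8.4). Let $\omega_0\to\infty$ and then $\eta\to0$. This gives
$$
\frac1{\alpha_+}\le\liminf\frac{T_\varepsilon}{\omega_0^{3/2}}\le\limsup\frac{T_\varepsilon}{\omega_0^{3/2}}\le\frac1{\alpha_-},
$$
which proves (a) and the first assertion of (b).

Under (Reg), (8.4) and (8.1) give, uniformly on $[0,t_*]$,
$$
(\omega(t)/\omega_0)^{3/2}=1-t/T^*+O(\eta)+o(1).
$$
In particular, $t_*/T^*=1+O(\eta)+o(1)$. After $t_*$, (8.5) gives $\omega/\omega_0=o(1)$. Letting $\eta\to0$ proves uniform convergence of the speed profile. Integrating the profile gives
$$
\theta(T_\varepsilon)-\theta_0\sim\tfrac35\,\omega_0T^*=\frac{2I}{5\kappa}\omega_0^{5/2}.
$$

**Proof of (c).** With $C$ as in (8.2), choose $K\ge\lambda_0$ and $\mu>0$ such that
$$
\mathcal T(\lambda)+C\lambda^{-3/4}\le M-\mu\qquad(\lambda\ge K). \tag{8.6}
$$
Put $C_1=I^{-1}C\sum_{k\ge0}e^{-ck}$. If $\omega_0\ge K+C_1$, induction with (8.2) gives $\omega_k\ge K+\mu k/I$. So $\omega_k\to\infty$, and (8.2) gives $\omega_{k+1}-\omega_k\to M/I$. With (8.1), this proves $\omega(t)/t\to M/I$.

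**Proof of (d).** Put $\lambda_M=(\kappa/M)^2$. The constants of Proposition 10 are uniform for $0<M\le1$. For small $M$, Theorem 3(b) gives (8.6) with $K=(1+\eta/2)\lambda_M$ and some $\mu>0$. Also $C_1\le\eta\lambda_M/2$. The proof of (c) then gives runaway for $\omega_0\ge(1+\eta)\lambda_M$.

Similarly, for small $M$,
$$
\mathcal T(\lambda)-C\lambda^{-3/4}\ge M\qquad\text{for }(1-\eta)\lambda_M\le\lambda\le(1-\eta/2)\lambda_M .
$$
Let $\omega_0\le(1-\eta)\lambda_M$. Whenever $\omega_k$ rises above $(1-\eta)\lambda_M$, it overshoots by at most a constant, by (8.1). While it stays in the displayed interval, (8.2) bounds its total further increase by $C_1$. The length of that interval tends to infinity as $M\to0$, so for small $M$ the speed cannot cross it. Hence $\omega(t)\le(1-\eta)\lambda_M+C<\lambda_M$ for all $t$. ∎
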